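\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ee}{\mathrm{e}}

\title[Sweeping subvarieties]
{Linear sections and subvarieties that sweep out a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the adjunction inequality for a moving subvariety from the
first Chern class to all Chern classes.  For every smooth complex
hypersurface of degree $d$ in $\PP^n$, Fano or not, it follows that an
$r$-dimensional subvariety through a very general point has degree at
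least $d-O(n/r)$, and that its ratio of sectional genus to degree is at
least that of a linear section, less $O(n/r)$.  The error term is
asymptotically sharp.  As a corollary, once $d$ exceeds a constant times
$\sqrt{n}$ there are dimensions in which no smooth hypersurface is swept
out by Fano or Calabi--Yau varieties.
\end{abstract}

\maketitle

\section{Statement of results}

Harris, Mazur and Pandharipande \cite{HMP} showed that several
properties of a general hypersurface of low degree are shared by
\emph{every} smooth hypersurface of that degree.  Starr \cite{S} made
the bounds far smaller by working with flags of linear spaces through a
general point.  His construction shows that a smooth, degree $d$
hypersurface $X\subset\PP^n_\CC$ is swept out by $r$-planes when
$n\geq\binom{d+r-1}{r}+r$.  Linear spaces through special points were
later treated by Beheshti and Riedl \cite{BR1} and, for lines, by Yu
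\cite{Y}.

We look in the opposite direction.  For arbitrary $d$ and $n$, how simple
can an $r$-dimensional subvariety through a very general point of $X$ be?
The obvious candidates are the sections of $X$ by $(r+1)$-planes.  We
show that one can do only slightly better.

Let $Y\subset X$ be irreducible of dimension $r\geq 1$ and degree
$\delta$.  Let $g$ be the geometric genus of a general linear curve
section of $Y$, and set
$$
\mu(Y)=2+\frac{2g-2}{\delta}.
$$
If $S\to Y$ is a resolution and $H$ is the hyperplane class, then
$\mu(Y)=r+1+K_S\cdot H^{r-1}/H^r$.  Thus $\mu=0$ for a linear space and
$\mu=d-1$ for a smooth linear section of $X$.  Write
$$
b=n-1-r,\qquad \theta=b/r,
$$
so that $b$ is the codimension of $Y$ in $X$.  If $Y$ contains a very
general point of $X$, the adjunction formula gives $\mu(Y)\geq d-1-b$.
Our result divides the loss $b$ by roughly $r$.

\begin{thm}\label{thm-main}
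Let $X\subset\PP^n$ be any smooth hypersurface of degree $d\geq 2$, and
let $Y$ be an $r$-dimensional subvariety containing a very general point
of $X$.  Then $\mu=\mu(Y)$ satisfies
\begin{equation}\label{eq-main}
(d-1)^r\leq\sum_{i=0}^r\binom{b}{i}\mu^{r-i}.
\end{equation}
In particular, with $\ee=2.718\ldots$,
\begin{enumerate}
\item[(i)] $\mu\geq d-1-\ee\theta$ always,
\item[(ii)] $\mu\geq d-1-\theta$ if $r=1$ or $r\geq b$,
\item[(iii)] $\mu\geq d-1-\theta-2\theta^2/(d-1)$ if $d-1\geq 6\theta$.
\end{enumerate}
\end{thm}

Here ``very general'' means outside a countable union of proper closed
subsets depending only on $X$.  Nothing is assumed about the degree or
the singularities of $Y$.  A loss of about $\theta$ does occur.

\begin{prop}\label{prop-ex}
Suppose that $0\leq j\leq d-1$ and $(j+1)(r+1)\leq n+1$, where
$1\leq r\leq n-1$.  A general point of the Fermat hypersurface of degree
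$d$ in $\PP^n$ lies on an $r$-dimensional subvariety with
$\delta\leq d-j$ and $\mu\leq d-1-j$.
\end{prop}

So the largest value of $d-1-\mu$, taken over all smooth $X$, is
$(1+o(1))\,n/r$ when $r$, $n/r$ and $dr/n$ all tend to infinity.  Taking
$j=d-1$ shows that (i) has the right order even at the extreme $\mu=0$.

\begin{ques}\label{ques}
Does the inequality $\mu\geq d-1-\theta$ hold for all $d$, $n$ and $r$?
\end{ques}

Theorem~\ref{thm-main} comes from an inequality valid on every smooth
projective variety.  Let $P_X$ be the bundle of first order principal
parts of $\OO_X(1)$, and let $p_0(Y),\dots,p_r(Y)$ be the polar degrees
of $Y$; the definitions are recalled in Section~\ref{sec-polar}.

\begin{prop}\label{prop-adj}
Let $X\subset\PP^n$ be a smooth projective variety, and let $Y\subset X$
be a subvariety of dimension $r$ and codimension $b$ containing a very
general point of $X$.  For every $0\leq j\leq r$,
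$$
c_j(P_X)\cdot H^{r-j}\cdot[Y]\leq\sum_{i=0}^j\binom{b}{i}p_{j-i}(Y).
$$
\end{prop}

Equality holds if $Y$ is smooth with trivial normal bundle.  The case
$j=1$ is the usual adjunction inequality.  For $j\geq 2$ the difficulty
is that the normal sheaf is only \emph{generically} generated by global
sections, so its higher Schur classes need not be nonnegative.

The first application is to degrees.  Let $\mu_0$ be the least real
number $\mu\geq 0$ satisfying \eqref{eq-main}.  It obeys the lower bounds
(i)--(iii).

\begin{cor}\label{cor-deg}
In the situation of Theorem~\ref{thm-main}, $\delta\geq\mu_0+1$.  If
$\delta<2\mu_0$, then $Y$ is a component of the section of $X$ by an
$(r+1)$-plane.  If
$$
j\geq 1,\qquad r\geq 2j,\qquad n+1=(j+1)(r+1),\qquad d>4(j+1)^2,
$$
then the least value of $\delta$, over all smooth $X$ and all such $Y$,
is exactly $d-j$.
\end{cor}

For example, for $12$-folds on Fano hypersurfaces of degree $37$ in
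$\PP^{38}$ the least degree is $35$, whereas adjunction gives only
$\delta\geq 12$.

The second application concerns subvarieties of \emph{nonpositive
canonical degree}, meaning $K_S\cdot H^{r-1}\leq 0$, or equivalently
$\mu\leq r+1$.  By the Riemann--Hurwitz formula on curve sections, these
include the images of all generically finite morphisms from normal
projective varieties that are Fano, Calabi--Yau, abelian or toric.

\begin{cor}\label{cor-CY}
If $d>r+2+\ee\theta$, then no smooth degree $d$ hypersurface in $\PP^n$
contains an $r$-dimensional subvariety of nonpositive canonical degree
through a very general point.  Let $d_0(n)$ be the largest degree of a
smooth hypersurface in $\PP^n$ that contains such subvarieties in every
dimension $1\leq r\leq n-1$.  Then
$$
2\sqrt{n+1}-2\leq d_0(n)\leq\bigl(\sqrt{2\ee}+o(1)\bigr)\sqrt{n}.
$$
\end{cor}

Note that $\sqrt{2\ee}<2.34$.  So the transition takes place at
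$n\asymp d^2$, which is also the range of rational simple connectedness
discussed in \cite{S}.  When the source is a fixed pointed variety, the
genus drops out altogether.

\begin{thm}\label{thm-fixed}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d$.  Fix a smooth
projective variety $S$ of dimension $r$ and a point $s\in S$.  Suppose
that a very general point of $X$ is equal to $f(s)$ for some generically
finite morphism $f:S\to X$.  Then $(d-1)^r\leq\binom{n}{r}$, and hence
$n\geq(d-1)r/\ee$.
\end{thm}

By Proposition~\ref{prop-ex} the hypothesis can hold, with $S=\PP^r$, as
soon as $n+1\geq d(r+1)$.

The closest earlier results are for $r=2$.  Beheshti and Starr \cite{BS}
showed that Fano hypersurfaces of index one are not swept out by del
Pezzo surfaces.  Beheshti and Riedl \cite{BR2} considered a \emph{very
general} hypersurface with $d\geq\lambda n$, where $\lambda>2-\sqrt2$ and
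$n$ is large.  They proved that it is swept out neither by rational
surfaces with bounded $K_S\cdot H/H^2$ nor by images of a fixed rational
surface.  They already play generic global generation of the normal sheaf
against its second Chern class, using Euler characteristics.  For $r=2$
our constant is $1/\sqrt2$, which is weaker than theirs, but our
inequality holds for every smooth $X$, every $Y$ and every $r$.  For very
general hypersurfaces of large degree, stronger positivity of $K_S$ is
known, with a loss linear in $n$ \cite{E,V,CR}.  For low degree
subvarieties of general hypersurfaces and complete intersections of large
degree, see \cite{CCZ,CY}.

We stress what is not proved.  The motivation of \cite{BS,BR2} is to find
a Fano hypersurface that is not unirational.  Theorem~\ref{thm-main}
constrains every unirational parametrization, in every intermediate
dimension, but it does not exclude one, because $\mu$ is unbounded on
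rational varieties.  Nor do we determine the exact threshold for
dominance of linear sections asked for in \cite[Question 1.2]{S}.

\section{Polar degrees}\label{sec-polar}

All varieties are irreducible and defined over $\CC$.  Write
$\PP^n=\PP V$ for the space of lines in $V$.  For a smooth subvariety
$X$, let $\TT_X\subset V\otimes\OO_X$ be the bundle of tangent spaces to
the affine cone over $X$.  Then
$$
\TT_X/\OO_X(-1)=T_X(-1),\qquad P_X=\TT_X^\vee.
$$
As a quotient of $V^\vee\otimes\OO_X$, the bundle $P_X$ is globally
generated.

For an arbitrary $r$-dimensional $Y\subset\PP V$, choose a resolution
$f:S\to Y$ on which the Gauss map of $Y$ is a morphism.  We call this a
\emph{Gauss resolution}.  The affine tangent spaces at smooth points of
$Y$ extend to a subbundle $\TT_Y\subset V\otimes\OO_S$ of rank $r+1$.  Its
dual $P_Y$ is globally generated.  Put $H=f^*\OO(1)$.  The \emph{polar
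degrees} of $Y$ are
$$
p_j(Y)=c_j(P_Y)\cdot H^{r-j}.
$$
They do not depend on $S$, and $p_0(Y)=\delta$.

\subsection{Deformations}

Suppose that $Y\subset X$ with $X$ smooth.  On a Gauss resolution,
$\TT_Y$ is a subbundle of $f^*\TT_X$.  Define the vector bundle $N$ by
the exact sequence
\begin{equation}\label{eq-N}
0\to\TT_Y\to f^*\TT_X\to N\otimes H^{-1}\to 0.
\end{equation}
Generically it is the normal bundle of $Y$ in $X$.  The next lemma is
standard.

\begin{lem}\label{lem-gen}
Let $X\subset\PP V$ be smooth and projective.  There is a countable union
$\Sigma$ of proper closed subsets of $X$ with the following property.
Every subvariety $Y\not\subset\Sigma$ has a Gauss resolution on which $N$
is generically generated by global sections.
\end{lem}

\begin{proof}
Apply resolution of singularities, generic smoothness and Noetherian
induction to the universal families over the Hilbert schemes of $X$.
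This gives countably many smooth projective families $\mathcal S\to B$
over smooth varieties, with morphisms $\phi:\mathcal S\to X$, such that
every subvariety of $X$ is resolved by a fiber of one of them.  For each
family, the image of the locus where $d\phi$ is not surjective lies in a
proper closed subset of $X$.  Let $\Sigma$ be the union of these subsets.

Let $f_0:S_0\to Y$ be such a fiber, with $Y\not\subset\Sigma$.  Then
$d\phi$ is surjective at some point of $S_0$.  The normal bundle of $S_0$
in $\mathcal S$ is trivial, so the sheaf $f_0^*T_X/T_{S_0}$ is
generically generated by global sections.  Let $\pi:S\to S_0$ be a
birational morphism such that $f=f_0\circ\pi$ is a Gauss resolution.  The
composition $\pi^*T_{S_0}\to f^*T_X\to N$ vanishes generically, hence
everywhere.  So there is a surjection
$\pi^*(f_0^*T_X/T_{S_0})\to N$, and the lemma follows.
\end{proof}

\subsection{Chern classes}

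We use the positivity theorem of Fulton and Lazarsfeld \cite{FL}, in the
form \cite[Theorem 8.2.1]{L}.  It says that in a nef vector bundle of rank
$m$ on a projective variety, every irreducible cone of dimension $m$ has
nonnegative intersection number with the zero section.

\begin{lem}\label{lem-mono}
Let $S$ be smooth and projective of dimension $r$, and let $H$ be a
globally generated line bundle.  Let $u:E\to E'$ be a map of vector
bundles of rank $\rho$ that is generically an isomorphism.  If $E$ is
globally generated and $E'$ is nef, then for $0\leq j\leq\min(r,\rho)$,
$$
c_j(E)\cdot H^{r-j}\leq c_j(E')\cdot H^{r-j}.
$$
\end{lem}

\begin{proof}
On $M=S\times\PP^{\rho-j}$ consider
$$
G=(E\boxtimes\OO(1))\oplus H^{\oplus(r-j)},\qquad
G'=(E'\boxtimes\OO(1))\oplus H^{\oplus(r-j)}.
$$
Both have rank $m=\dim M$, and their top Chern numbers are the two sides
of the inequality.  The bundle $G$ is globally generated, $G'$ is nef,
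and $u$ induces a map $G\to G'$ that is an isomorphism over a dense open
set $U$.

A general section of $G$ vanishes at exactly $c_m(G)$ reduced points, all
lying in $U$.  Let $Z$ be the zero scheme of its image in $G'$.  These
points are isolated reduced points of $Z$, although $Z$ may have other
components of any dimension outside $U$.  The normal cone of $Z$ in $M$
is a cone of pure dimension $m$ in $G'$, and its intersection number with
the zero section is $c_m(G')$ \cite[\S6.1, \S14.1]{F}.  Each of the
isolated points contributes $1$.  Every other component of the cone
contributes a nonnegative amount because $G'$ is nef.  Hence
$c_m(G)\leq c_m(G')$.
\end{proof}

\begin{lem}\label{lem-polar}
For every projective variety $Y\subset\PP V$ and every $0\leq j\leq r$,
$$
p_j(Y)\leq\mu(Y)^j\,\delta.
$$
\end{lem}

\begin{proof}
Work on a Gauss resolution and put $A=c_1(P_Y)$, a nef class.  The
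evaluation map from $V^\vee\otimes\OO_S$ to the bundle of first order
principal parts of $H$ on $S$ factors through $P_Y$, and the induced map
is generically an isomorphism.  Taking determinants, $K_S+(r+1)H-A$ is
effective.  Therefore
$$
A\cdot H^{r-1}\leq(K_S+(r+1)H)\cdot H^{r-1}=2g-2+2\delta=\mu(Y)\,\delta.
$$

Let $j\geq 1$.  By Pieri's formula, $A^j-c_j(P_Y)$ is a sum of Schur
classes of $P_Y$.  These are effective since $P_Y$ is globally generated.
So $p_j(Y)\leq A^j\cdot H^{r-j}$.  Finally, the Khovanskii--Teissier
inequality for the nef classes $A$ and $H$ \cite[\S1.6]{L} gives
$$
(A^j\cdot H^{r-j})(H^r)^{j-1}\leq(A\cdot H^{r-1})^j.
$$
Since $H^r=\delta$, the lemma follows.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop-adj}]
Take the Gauss resolution given by Lemma~\ref{lem-gen}, and choose $b$
global sections of $N$ that form a basis at a general point.  They define
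a map $(H^{-1})^{\oplus b}\to N\otimes H^{-1}$.  Pull back the extension
\eqref{eq-N} along this map.  The result is an exact sequence of vector
bundles
$$
0\to\TT_Y\to\TT'\to(H^{-1})^{\oplus b}\to 0,
$$
together with a map $\TT'\to f^*\TT_X$ that is generically an
isomorphism.  Put $E'=(\TT')^\vee$.  Dualizing gives a generic
isomorphism $f^*P_X\to E'$ and an exact sequence
$$
0\to H^{\oplus b}\to E'\to P_Y\to 0.
$$
The bundle $E'$ need not be globally generated.  But it is an extension
of nef bundles, so it is nef, and
$$
c(E')=(1+H)^b\,c(P_Y).
$$
Now apply Lemma~\ref{lem-mono} with $E=f^*P_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Because $X$ is smooth, the partial derivatives of its equation give an
exact sequence
$$
0\to\TT_X\to V\otimes\OO_X\to\OO_X(d-1)\to 0.
$$
Hence
\begin{equation}\label{eq-cj}
c_j(P_X)=(d-1)^jH^j.
\end{equation}
Proposition~\ref{prop-adj} with $j=r$, followed by
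Lemma~\ref{lem-polar}, gives
$$
(d-1)^r\delta\leq\sum_{i=0}^r\binom bi p_{r-i}(Y)
\leq\delta\sum_{i=0}^r\binom bi\mu^{r-i}.
$$
This is \eqref{eq-main}.  The rest of the proof uses only
\eqref{eq-main} and $\mu\geq 0$.

For $r=1$, \eqref{eq-main} is (ii).  If $r\geq b$, the right side of
\eqref{eq-main} is $\mu^{r-b}(\mu+1)^b$.  By the inequality of arithmetic
and geometric means this is at most $(\mu+\theta)^r$.  This proves (ii),
and also (i) when $r\geq b$.

Suppose that $b\geq r$, and put $\beta=\binom br^{1/r}$, so that
$\beta\leq\ee\theta$.  In the product
$$
\binom bi\Big/\binom ri=\prod_{l=0}^{i-1}\frac{b-l}{r-l}
$$
the factors are nondecreasing in $l$.  So
$\binom bi\leq\binom ri\beta^i$ for $i\leq r$, and the right side of
\eqref{eq-main} is at most $(\mu+\beta)^r$.  This proves (i).

Finally, suppose that $d-1\geq 6\theta$.  By (i),
$\mu\geq(d-1)/2\geq\theta$, and in particular $\mu>0$.  The right side of
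\eqref{eq-main} is at most $\mu^r(1+1/\mu)^b$, so
\begin{equation}\label{eq-exp}
d-1\leq\mu\exp(\theta/\mu).
\end{equation}
Since $\exp(x)\leq 1+x+x^2$ for $0\leq x\leq 1$,
$$
d-1\leq\mu+\theta+\frac{\theta^2}{\mu}
\leq\mu+\theta+\frac{2\theta^2}{d-1}.
$$
This is (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-ex}]
A curve of degree $\delta$ has geometric genus at most
$(\delta-1)(\delta-2)/2$.  So every projective variety satisfies
\begin{equation}\label{eq-plane}
\mu\leq\delta-1,
\end{equation}
and it suffices to bound the degree.  For $j=0$, intersect with an
$(r+1)$-plane through the given point and take a component through that
point, or an $r$-plane if the $(r+1)$-plane lies in the hypersurface.

Let $j\geq 1$.  Divide the coordinates into $r+1$ groups, each of size at
least $j+1$.  Accordingly $V=V_0\oplus\dots\oplus V_r$, and the Fermat
form is $F=F_0+\dots+F_r$.  A general zero $z=z_0+\dots+z_r$ of $F$ has
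$F_i(z_i)\neq 0$ for all $i$.  Consider the condition on $v\in V_i$ that
the binary form $F_i(\lambda v+tz_i)$ be divisible by $t^j$.  It consists
of $j$ homogeneous equations of positive degree in at least $j+1$
unknowns.  So it has a nonzero solution $v_i$.  Since $F_i(v_i)=0$, the
vector $z_i$ is not a multiple of $v_i$.  Therefore $v_0,\dots,v_r,z$
span an $(r+1)$-plane, and on this plane
$$
F\Bigl(tz+\sum_i\lambda_iv_i\Bigr)=\sum_iF_i(\lambda_iv_i+tz_i)
=t^j\,G(\lambda_0,\dots,\lambda_r,t).
$$
The form $G$ has degree $d-j$ and vanishes at $z$.  Take for $Y$ a
component of $\{G=0\}$ through $z$, or any hyperplane of this
$(r+1)$-plane through $z$ if $G=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-deg}]
The first assertion follows from $\mu\geq\mu_0$ and \eqref{eq-plane}.

If $Y$ lies in no $(r+1)$-plane, a general curve section of $Y$ is not a
plane curve.  Castelnuovo's bound then gives $g\leq(\delta-2)^2/4$, that
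is, $\mu\leq\delta/2$.  So $\delta<2\mu_0$ forces $Y$ to lie in an
$(r+1)$-plane.  This plane is not contained in $X$.  Otherwise $X$ would
contain an $r$-plane through a very general point, and $\mu_0$ would be
$0$.

Under the final hypotheses, $\theta=j+(j-1)/r<j+\frac12$.  Also
$d-1\geq 4(j+1)^2$, so $d-1\geq 6\theta$ and $2\theta^2/(d-1)<\frac12$.
Theorem~\ref{thm-main}(iii) and \eqref{eq-plane} give $\delta>d-j-1$.  By
Proposition~\ref{prop-ex} the value $d-j$ is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-CY}]
If $d>r+2+\ee\theta$, then Theorem~\ref{thm-main}(i) gives $\mu>r+1$.

For the upper bound on $d_0(n)$, take $r=\lfloor\sqrt{2n}\rfloor$.  The
right side of \eqref{eq-main} is increasing in $\mu$, so \eqref{eq-main}
holds with $\mu$ replaced by $r+1$.  As in \eqref{eq-exp},
$$
d-1\leq(r+1)\exp\Bigl(\frac{n}{r(r+1)}\Bigr)
=\bigl(\sqrt{2\ee}+o(1)\bigr)\sqrt n.
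$$

For the lower bound, take the Fermat hypersurface of degree
$d=\lfloor 2\sqrt{n+1}\rfloor-1$.  For every $r$ we have
$d\leq r+(n+1)/(r+1)$.  Apply Proposition~\ref{prop-ex} with
$$
j=\min\Bigl(d-1,\ \Bigl\lfloor\frac{n+1}{r+1}\Bigr\rfloor-1\Bigr).
$$
Then $d-j\leq r+2$, so the resulting subvariety has $\mu\leq r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fixed}]
The generically finite morphisms $S\to X$ are parametrized by countably
many smooth varieties.  For one of them, evaluation at $s$ is dominant.
By generic smoothness there is a generically finite $f$ such that the
global sections of $f^*T_X$ generate the fiber at $s$.  Choose $n-1$
sections that form a basis there, and pull back the extension
$$
0\to H^{-1}\to f^*\TT_X\to f^*T_X\otimes H^{-1}\to 0
$$
along the resulting map $(H^{-1})^{\oplus(n-1)}\to f^*T_X\otimes H^{-1}$.
Dualizing gives a generic isomorphism $f^*P_X\to E'$, where $E'$ is an
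extension of $H$ by $H^{\oplus(n-1)}$.  So $E'$ is nef and
$c(E')=(1+H)^n$.  By Lemma~\ref{lem-mono} and \eqref{eq-cj},
$$
(d-1)^rH^r\leq\binom nr H^r.
$$
Since $f$ is generically finite, $H^r>0$.  The last assertion follows
from $\binom nr\leq(\ee n/r)^r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR1}
R.~Beheshti and E.~Riedl.
\newblock Linear subspaces of hypersurfaces.
\newblock {\em Duke Math. J.}, 170(10):2263--2288, 2021.

\bibitem{BR2}
R.~Beheshti and E.~Riedl.
\newblock Restrictions on rational surfaces lying in very general
hypersurfaces.
\newblock arXiv:2107.13584.

\bibitem{BS}
R.~Beheshti and J.~Starr.
\newblock Rational surfaces in index-one {F}ano hypersurfaces.
\newblock {\em J. Algebraic Geom.}, 17(2):255--274, 2008.

\bibitem{CCZ}
N.~Chen, B.~Church, and J.~Zhao.
\newblock Curves on complete intersections and measures of irrationality.
\newblock arXiv:2406.12101.

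\bibitem{CY}
N.~Chen and D.~Yang.
\newblock Subvarieties of low degree on general hypersurfaces.
\newblock arXiv:2510.11865.

\bibitem{CR}
H.~Clemens and Z.~Ran.
\newblock Twisted genus bounds for subvarieties of generic hypersurfaces.
\newblock {\em Amer. J. Math.}, 126:89--120, 2004.

\bibitem{E}
L.~Ein.
\newblock Subvarieties of generic complete intersections.
\newblock {\em Invent. Math.}, 94:163--169, 1988.

\bibitem{F}
W.~Fulton.
\newblock {\em Intersection theory}.
\newblock Springer-Verlag, Berlin, 1984.

\bibitem{FL}
W.~Fulton and R.~Lazarsfeld.
\newblock Positive polynomials for ample vector bundles.
\newblock {\em Ann. of Math.}, 118:35--60, 1983.

\bibitem{HMP}
J.~Harris, B.~Mazur, and R.~Pandharipande.
\newblock Hypersurfaces of low degree.
\newblock {\em Duke Math. J.}, 95(1):125--160, 1998.

\bibitem{L}
R.~Lazarsfeld.
\newblock {\em Positivity in algebraic geometry I, II}.
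\newblock Springer-Verlag, Berlin, 2004.

\bibitem{S}
J.~Starr.
\newblock Fano varieties and linear sections of hypersurfaces.
\newblock arXiv:math/0607133.

\bibitem{V}
C.~Voisin.
\newblock On a conjecture of {C}lemens on rational curves on
hypersurfaces.
\newblock {\em J. Differential Geom.}, 44:200--213, 1996.

\bibitem{Y}
C.~Yu.
\newblock Dimensions of {F}ano schemes of lines on hypersurfaces.
\newblock arXiv:2610.38812.

\end{thebibliography}

\end{document}
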